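\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[noadjust]{cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}^{s,2}_0(\Omega)}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\d}{\, \mathrm{d}}

\title[Isolation of the first fractional Lane-Emden eigenvalue]
{A short proof of the isolation of the first fractional Lane-Emden eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the first eigenvalue of the sublinear
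fractional Lane-Emden equation is isolated. The proof consists of testing the
equation and applying the inequalities of H\"older and Sobolev. It works in
every bounded open set, so the Wiener regularity assumed by Ataei and Tavakoli
is not needed, and it gives an explicit lower bound for the gap.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the gap above the first eigenvalue of the
fractional Lane-Emden equation. Fix $0<s<1$, $1<q<2$, and a nonempty bounded
open set $\Omega\subset\R^n$, $n\geq 1$. Write
\[
[\phi]^2:=\iint_{\R^n\times\R^n}
\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{n+2s}}\d x\d y,
\]
let $\D$ be the completion of $C_0^\infty(\Omega)$ in the norm $[\,\cdot\,]$,
and set
\begin{equation}\label{eq:first}
\Lambda_q:=\inf\bigl\{[\phi]^2:\ \phi\in C_0^\infty(\Omega),\
\|\phi\|_{\L^q(\Omega)}=1\bigr\}.
\end{equation}
A number $\lambda>0$ is an eigenvalue if some $v\in\D$ satisfies
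\begin{equation}\label{eq:eigen}
(-\Delta)^s v=\lambda|v|^{q-2}v\quad\text{in }\Omega,
\qquad \|v\|_{\L^q(\Omega)}=1,
\end{equation}
in the weak sense, see Definition \ref{def:weak}. We prove the following.

\begin{thm}\label{thm:isolation}
There is $\delta>0$, depending only on $n,s,q,\diam\Omega$, and $\Lambda_q$,
such that every eigenvalue $\lambda\neq\Lambda_q$ satisfies
\[
\lambda\geq\Lambda_q+\delta.
\]
In particular, no sequence of eigenvalues different from $\Lambda_q$ converges
to $\Lambda_q$.
\end{thm}

For the local Laplacian, isolation was proved by Brasco, De Philippis, and
Franzina \cite{BDF} under geometric conditions on the boundary. Franzina and
Licheri \cite[Thm.~B]{FL} carried their method over to the fractional
Laplacian in $C^{1,1}$ sets, by means of Hopf's lemma and weighted inequalities.
The work closest to ours is that of Ataei and Tavakoli \cite[Thm.~1.1]{AT}, who
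proved the last assertion of Theorem \ref{thm:isolation} for sets with Wiener
regular boundary. Ataei \cite{A} extended this to the fractional $p$-Laplacian,
again for Wiener regular sets. The proof in \cite{AT} evaluates the equation at
maximum points that approach $\partial\Omega$. To do so, it needs a compact
embedding, $\L^\infty$ estimates, interior H\"older and Schauder estimates,
continuity up to the boundary, and the description of the eigenfunctions of
constant sign in \cite[Thm.~A]{FL}. The proof below needs no compactness and no
regularity theory, and not even the existence of a minimizer in
\eqref{eq:first}. Apart from basic properties of $\H^s(\R^n)$, the only result
we quote is the Sobolev inequality.

In the homogeneous case $q=2$, isolation is known without any condition on the
boundary, see \cite{BP}, and see \cite{VV} for vector-valued functions. There,
testing with the negative part $v^-$ shows that the set $\{v<0\}$ cannot be
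small, an argument that goes back to Anane \cite{An} in the local setting. For
$q<2$, the corresponding inequality
$[v^-]^2\leq\lambda\|v^-\|^q_{\L^q(\Omega)}$ bounds $v^-$ only from above. Our
observation is that the term discarded in this inequality,
\[
I=2\iint_{\R^n\times\R^n}\frac{v^+(x)\,v^-(y)}{|x-y|^{n+2s}}\d x\d y,
\]
supplies the missing lower bound. It is at least linear in the mass
$\|v^-\|_{\L^1(\Omega)}$, while the equation bounds it by a superlinear power of
this mass. Hence, the mass cannot be small unless it is zero. The same term
controls the gap, because $\lambda-\Lambda_q\geq 4I$.

The gap above $\Lambda_q$ is of interest for the large time behavior of
sign-changing solutions of the fractional porous medium equation, for which we
refer to \cite{FV}.

The note is arranged as follows. Section \ref{sec:prelim} fixes the spaces and
the notion of solution. Section \ref{sec:isolation} contains two short lemmas
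and the proof of Theorem \ref{thm:isolation}.

Finally, we record the ideas that are borrowed. That the distant positive part
of a solution dominates a nonlinearity vanishing at zero is the idea behind the
pointwise argument of \cite{AT}, which was in turn motivated by Greco and
Servadei \cite{GS}. Our proof can be seen as an integral form of it. The term
$I$ is familiar from the study of nodal solutions, see for instance \cite{GST}.
Lemma \ref{lem:sign} is known \cite[Thm.~A]{FL}, and its proof through the
discrete Picone inequality follows \cite{BF,FL}. We include the proof in order
to be self-contained, and we keep the remainder in Picone's inequality so that
no separate minimum principle is required. A related test function is used to
prove positivity in \cite[Lem.~2.2]{VV}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\|\cdot\|_p$ is the norm of $\L^p(\R^n)$,
$f^\pm:=\max\{\pm f,0\}$, and
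\[
\mathrm{d}\mu:=\frac{\mathrm{d}x\d y}{|x-y|^{n+2s}},\qquad
\E(f,g):=\iint_{\R^n\times\R^n}(f(x)-f(y))(g(x)-g(y))\d\mu .
\]
Thus, $[f]^2=\E(f,f)$.

\subsection{Fractional Poincar\'e-Sobolev inequality}
Put $r:=2n/(n-s)>2$. The space
$\H^s(\R^n)=\{f\in\L^2(\R^n):[f]<\infty\}$ satisfies
\[
\H^s(\R^n)\subset\H^{s/2}(\R^n)\subset\L^r(\R^n)
\]
with continuous inclusions, see \cite[Prop.~2.1, Thm.~6.5]{DPV}. For
$\phi\in C_0^\infty(\Omega)$, keeping only the pairs with $x\in\Omega$ and
$|x-y|>\diam\Omega$ gives
$[\phi]^2\geq c(n,s)(\diam\Omega)^{-2s}\|\phi\|_2^2$. Hence, $\D$ is the closure
of $C_0^\infty(\Omega)$ in $\H^s(\R^n)$, and its elements vanish a.e.\ outside
$\Omega$. By density,
\begin{equation}\label{eq:sobolev}
\|f\|_r\leq S[f],\qquad \Lambda_q\|f\|_q^2\leq[f]^2,
\qquad\text{for } f\in\D,
\end{equation}
where $S$ depends only on $n,s$, and $\diam\Omega$.

\subsection{Test functions and weak solutions}
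We use two standard facts.
\begin{enumerate}
\item[(a)] If $f\in\H^s(\R^n)$ has compact support in $\Omega$, then $f\in\D$.
This follows by mollification.
\item[(b)] If $f\in\D$, then $|f|,f^+,f^-\in\D$. Indeed, let
$\phi_k\in C_0^\infty(\Omega)$ converge to $f$. By (a) and
$[|\phi_k|]\leq[\phi_k]$, the sequence $|\phi_k|$ is bounded in the Hilbert
space $\D$. It converges to $|f|$ in $\L^2(\R^n)$, so $|f|\in\D$, and
$f^\pm=(|f|\pm f)/2$.
\end{enumerate}

The operator $(-\Delta)^s$ is normalized as in \cite{AT}.

\begin{defn}\label{def:weak}
A function $v\in\D$ with $\|v\|_q=1$ is a weak solution of \eqref{eq:eigen} if
\begin{equation}\label{eq:weak}
\E(v,\psi)=\lambda\int_\Omega|v|^{q-2}v\,\psi\d x,
\qquad\text{for every }\psi\in\D.
\end{equation}
\end{defn}

The choice $\psi=v$ shows that $\lambda=[v]^2\geq\Lambda_q$. Note also that $-v$
is a weak solution whenever $v$ is.

\section{Isolation of the first eigenvalue}\label{sec:isolation}

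The first lemma is an interpolation inequality. What matters is that the
exponent $\gamma$ is strictly larger than one.

\begin{lem}\label{lem:interpolation}
For every $M>0$, there are $\gamma>1$ and $C>0$, depending only on
$M,n,s,q$, and $\diam\Omega$, such that
\[
M\|f\|_q^q-[f]^2\leq C\|f\|_1^\gamma,\qquad\text{for every } f\in\D.
\]
\end{lem}

\begin{proof}
Define $\theta\in(0,1)$ by $q=\theta+(1-\theta)r$. By H\"older's inequality,
\eqref{eq:sobolev}, and Young's inequality with the exponents
$\frac{2}{q-\theta}$ and $\frac{2}{2-q+\theta}$,
\[
M\|f\|_q^q\leq M\|f\|_1^{\theta}\|f\|_r^{q-\theta}
\leq MS^{q-\theta}\|f\|_1^{\theta}[f]^{q-\theta}
\leq[f]^2+C\|f\|_1^{\gamma},
\]
where $\gamma:=\frac{2\theta}{2-q+\theta}$. Since $r>2$, we have
$1-\theta=\frac{q-1}{r-1}<q-1$. Hence, $\theta>2-q$, that is, $\gamma>1$.
\end{proof}

The second lemma deals with the solutions of constant sign.

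\begin{lem}\label{lem:sign}
If \eqref{eq:eigen} has a weak solution $v\geq0$, then $\lambda=\Lambda_q$.
\end{lem}

\begin{proof}
Let $\phi\in C_0^\infty(\Omega)$, $\epsilon>0$, and $w:=v+\epsilon$. The
function $\psi:=\phi^2/w$ is bounded, has compact support in $\Omega$, and
satisfies
$[\psi]\leq\epsilon^{-1}[\phi^2]+\epsilon^{-2}\|\phi\|_\infty^2[v]$. Hence,
$\psi\in\D$ by (a). Expanding the products gives Picone's identity
\[
(v(x)-v(y))(\psi(x)-\psi(y))+R_\epsilon(x,y)=(\phi(x)-\phi(y))^2,
\]
where
\[
R_\epsilon(x,y):=\frac{\bigl(\phi(x)w(y)-\phi(y)w(x)\bigr)^2}{w(x)w(y)}\geq0.
\]
We integrate it against $\mu$ and use \eqref{eq:weak} to obtain
\begin{equation}\label{eq:picone}
\lambda\int_\Omega\frac{v^{q-1}\phi^2}{v+\epsilon}\d x
+\iint_{\R^n\times\R^n}R_\epsilon\d\mu=[\phi]^2.
\end{equation}
Both terms on the left are non-negative. Now, let $\epsilon\to0$. On the set
$\{v=0,\ \phi\neq0\}\times\{v>0\}$ we have $R_\epsilon\to\infty$, so this set is
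null by Fatou's lemma. Since $\{v>0\}$ has positive measure, $\phi=0$ a.e.\ on
$\{v=0\}$. Therefore, H\"older's inequality and $\|v\|_q=1$ give
\[
\|\phi\|_q^2
=\biggl(\int_{\{v>0\}}(v^{q-2}\phi^2)^{\frac q2}\,(v^q)^{\frac{2-q}{2}}\d x
\biggr)^{\frac2q}
\leq\int_{\{v>0\}}v^{q-2}\phi^2\d x\leq\frac{[\phi]^2}{\lambda},
\]
where the last step is Fatou's lemma applied to the first term of
\eqref{eq:picone}. As $\phi$ is arbitrary, $\lambda\leq\Lambda_q$. The reverse
inequality holds for every eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolation}]
Let $v$ be a weak solution of \eqref{eq:eigen} with
$\Lambda_q<\lambda\leq\Lambda_q+1$. By Lemma \ref{lem:sign}, $v$ changes sign.
Replacing $v$ by $-v$ if necessary, we may assume that
\[
a:=\|v^+\|_1\geq b:=\|v^-\|_1>0.
\]
Put $\kappa:=2(\diam\Omega)^{-n-2s}$. Since $v^+v^-=0$ and $v$ vanishes outside
$\Omega$,
\begin{equation}\label{eq:lower}
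I:=-\E(v^+,v^-)=2\iint_{\Omega\times\Omega}v^+(x)\,v^-(y)\d\mu\geq\kappa ab.
\end{equation}

Take $C$ and $\gamma$ from Lemma \ref{lem:interpolation} with $M=\Lambda_q+2$.
Applying that lemma to $v$, we get
\[
1\leq M-\lambda=M\|v\|_q^q-[v]^2\leq C(2a)^\gamma,
\]
so $a\geq a_0:=\frac12C^{-1/\gamma}$. Next, \eqref{eq:weak} with $\psi=-v^-$
reads $I+[v^-]^2=\lambda\|v^-\|_q^q$. Applying the lemma to $v^-$, we get
\begin{equation}\label{eq:key}
\kappa ab\leq I=\lambda\|v^-\|_q^q-[v^-]^2\leq Cb^\gamma.
\end{equation}
Since $b>0$ and $\gamma>1$, this forces
$b\geq b_0:=(\kappa a_0/C)^{1/(\gamma-1)}$.

Finally, $[|v|]^2\geq\Lambda_q$ by (b) and \eqref{eq:sobolev}. Hence, by
\eqref{eq:lower},
\[
\lambda-\Lambda_q\geq[v^+-v^-]^2-[v^++v^-]^2=4I\geq4\kappa a_0b_0.
\]
The theorem follows with $\delta:=\min\{1,4\kappa a_0b_0\}$.
\end{proof}

\begin{rem}
The normalization $\|v\|_q=1$ plays no role in \eqref{eq:key}. Thus, every
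sign-changing weak solution $u\in\D$ of $(-\Delta)^su=|u|^{q-2}u$ satisfies
$\kappa\|u^+\|_1\leq C\|u^-\|_1^{\gamma-1}$. Consequently, such solutions cannot
converge in $\L^1(\Omega)$ to the positive solution. This was shown for
$C^{1,1}$ sets in \cite{FL}.
\end{rem}

\begin{rem}
The proof remains valid if $|x-y|^{-n-2s}$ is replaced by a symmetric measurable
kernel lying between two positive multiples of it. Only the constants $S$ and
$\kappa$ have to be adjusted. On the other hand, the proof says nothing about
the local Laplacian, for which $I=0$.
\end{rem}

\end{document}
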